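\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\epsilon}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\cA}{{\cal A}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cG}{{\cal G}}
\begin{document}

\begin{center}
{\bf PERTURBATIVE YANG-MILLS THEORY HAS NO LIMIT\\ IN 1+1 DIMENSIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
At $O(g^4)$, Wilson loops in $D$ dimensions are known to have a finite, pure area limit as $D\to2$, which differs from the result at exactly $D=2$. We compute the next two orders. At $O(g^6)$ the limit exists but depends on the shape of the contour. At $O(g^8)$ there is a pole at $D=2$, and we give its residue for rectangles. Both effects are due to a three-loop anomaly of the operator $f^{abc}F^aF^bF^c$, which vanishes identically in two dimensions.
\end{abstract}

\section{Introduction and motivations}

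Bassetto and Nardelli \cite{BN} compared three evaluations of a Wilson loop in two-dimensional Yang-Mills (YM) theory:
\begin{itemize}
\item the light-cone gauge at $D=2$ with the principal value (CPV) prescription, which gives a simple exponential of the area;
\item the same gauge at $D=2$ with the causal Mandelstam-Leibbrandt (ML) prescription;
\item the limit $D\to2$ of the dimensionally regularized theory, in which the causal light-cone gauge agrees with Feynman gauge.
\end{itemize}
The three answers differ at $O(g^4)$. The relation between the first two has since been understood. The ML series was resummed in ref.~\cite{SK} and identified with the zero-instanton sector in ref.~\cite{BG}.

To our knowledge the third has been computed only through $O(g^4)$ \cite{BDG,BBN1,BBN2}. It is finite there and depends only on the area, although its excess over the ML result comes from outside two dimensions. Three questions remain:
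\begin{itemize}
\item[(i)] Is this excess a true anomaly, with a classical symmetry being lost? This was left open in ref.~\cite{BN}.
\item[(ii)] Does the invariance under area-preserving diffeomorphisms, observed in refs.~\cite{BBN1,BBN2}, persist at higher orders?
\item[(iii)] Is the limit finite at every order? Parwani \cite{Par} suggested this for a class of gauge-invariant quantities and raised the question for Wilson loops.
\end{itemize}
The static potential near $D=2$ \cite{PS} does not answer them, since the limits $T\to\infty$ and $D\to2$ do not commute \cite{BBN2}. The non-analyticities in $D$ discussed in ref.~\cite{DLR} are a different matter, as they come from identities special to integer dimensions, such as those for traces of Dirac matrices.

We work in Euclidean space with $D=2+\ep$. The gauge group is compact and simple, of dimension $d_A$. Let $W$ be the normalized Wilson loop in a representation $R$, on a simple piecewise smooth planar contour. The contour bounds a region of area $\cA$ and second moment $M=\int\!\!\int d^2r\,d^2r'\,|r-r'|^2$. The term $W_n$ of order $g^{2n}$ is a meromorphic function of $D$. We obtain two results.

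\medskip
\noindent{\bf Result 1.} {\it The terms through $O(g^6)$ have a limit as $D\to2$. To this order}
\begin{equation}\label{R1}
\ln W\to-\frac{g^2C_R\cA}{2}-\Big(1+\frac3{\pi^2}\Big)C_R\Big[\frac{g^4C_A\cA^2}{48}+\frac{g^6C_A^2\cA^3}{576}\Big]+\frac{15\,g^6C_RC_A^2}{512\pi^3}\,M .
\end{equation}

\noindent{\bf Result 2.} {\it For a rectangle with sides $L$ and $T$,}
\begin{equation}\label{R2}
W_4=-\frac{5}{1152}\Big(\frac{g^2}{4\pi}\Big)^4C_RC_A^3\,\frac{L^2T^2\,(3L^4+3T^4-25L^2T^2)}{D-2}+O(\ep^0).
\end{equation}

The answer to (i) is therefore yes, and the answers to (ii) and (iii) are no.

In Sect.~2 we put the theory on a twisted torus, where the limit is smooth, and relate it to infinite space through the short-distance expansion. Sect.~3 contains the one three-loop calculation we need. In Sect.~4 we extract from it the anomaly of the evanescent operators, namely those that vanish at $D=2$. Eqs.~(\ref{R1}) and (\ref{R2}) are derived in Sect.~5, and Sect.~6 contains our conclusions. The treatment of evanescent operators follows the ideas of ref.~\cite{BW}; their gluonic version near four dimensions is studied in ref.~\cite{JRYY}.

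\section{Wilson loops on the twisted torus}

The action is $\frac1{4g^2}\int F_{MN}\cdot F_{MN}$, with $D_M=\partial_M+A_M\times$ in the adjoint representation. Here $X\cdot Y=X^aY^a$ and $(X\times Y)^a=f^{abc}X^bY^c$. Indices $\mu,\nu=1,2$ lie in the plane of the loop, and $i,j$ are transverse to it. We set
\[
\alpha=\frac{g^2}{4\pi},\qquad E=F_{12},\qquad O_2=F_{MN}\cdot F_{MN},\qquad O_3=F_{MN}\cdot(F_{NP}\times F_{PM}).
\]

It suffices to treat $SU(2)$ with arbitrary spin. By non-abelian exponentiation \cite{GFT}, the colour factors of $\ln W$ through $O(g^8)$ are $C_RC_A^{n-1}$ and, at $n=4$ only, $d_R^{abcd}d_A^{abcd}/\dim R$. Their coefficients do not depend on the group. For $SU(2)$ the last factor is proportional to $C_R(3C_R-1)$, so all the coefficients can be separated. We keep the symbols $C_A=2$ and $d_A=3$.

We replace the plane by a large hexagonal torus with 't~Hooft twist \cite{tH}, leaving the transverse directions infinite. If ${\cal L}$ is the dual lattice, the three colour components have momenta in the three non-zero classes of $\frac12{\cal L}/{\cal L}$. There are no zero modes, and the symmetry of the lattice permutes the classes.

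We write $\int_k$ for the sum over one class, divided by the area of the torus, times $\int d^\ep k_\perp/(2\pi)^\ep$. It annihilates polynomials and odd functions. The basic integral has an ultraviolet pole,
\begin{equation}\label{I}
I=\int_k\frac1{k^2}=-\frac1{2\pi\ep}+O(1).
\end{equation}
By a {\it planar state} we mean an expectation value on the torus, possibly with an extra contractible Wilson loop that lies in the plane and surrounds the observable.

We rely on three standard facts of perturbation theory.
\begin{itemize}
\item[(a)] A small loop has an expansion $W\sim\sum C_\cO\,\cO$ in local gauge-invariant operators, with coefficients independent of the torus and of distant insertions \cite{OPE}. In infinite space all bare operators except the identity have zero vacuum value. The loop we want is thus the bare coefficient $C_1$.
\item[(b)] Composite operators are made finite by local covariant counterterms, and the coefficients of the renormalized operators are finite. BRS-exact operators and those vanishing by the equations of motion drop out of our expectation values \cite{ren}.
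\item[(c)] Near $D=2$ neither the action nor the Wilson loop needs a counterterm, and all gauge-invariant regularizations agree. The twist removes the infrared singularities. Wilson loops on the torus therefore tend, as $\ep\to0$, to the weak coupling expansion of the exact two-dimensional solution \cite{exact}.
\end{itemize}

In that solution, a loop of spin $J$ immersed in the representation of dimension $2\xi$ has the value
\begin{equation}\label{w}
w(\xi)=\frac1{2J+1}\sum_{m=-J}^{J}e^{-sm^2/2}\Big[\cosh(s\xi m)-\frac m\xi\sinh(s\xi m)\Big],\qquad s=g^2\cA .
\end{equation}
A planar state averages this over $\xi$. With no extra loop the weight is $(-1)^{2\xi-1}e^{-g^2\cA_{\rm torus}\xi^2/2}$. Since $w$ is even and entire, Poisson summation gives $w(0)$ up to exponentially small terms. An extra loop of spin $J'$ gives $\langle\xi^2\rangle=J'(J'+1)+O(g^2)$, so $\xi^2$ does vary among planar states.

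The CPV and ML results are, respectively, $w(\frac12)=e^{-sC_R/2}$ and $w(0)$ \cite{SK,BG}. Expanding eq.~(\ref{w}),
\begin{equation}\label{w0}
\ln w(0)=-\frac{sC_R}2-\frac{s^2C_RC_A}{48}-\frac{s^3C_RC_A^2}{576}+\dots
\end{equation}
Through $O(s^3)$ the function $w$ is linear in $\xi^2$, and its dependence on $\xi$ begins with $s^2C_R\xi^2/2d_A$.

We also need $\langle O_2\rangle$. The cubic, ghost and quartic two-loop diagrams contribute $\frac32(D-1)$, $-\frac12$ and $-\frac12D(D-1)$ to $\ln Z$ per unit volume, in units of $\frac12g^2C_Ad_AI^2$. Their sum is $-\ep^2/2$, as at finite temperature \cite{Par}. Differentiating with respect to $g^2$,
\begin{equation}\label{O2}
\langle O_2\rangle_{\rm 2\,loops}=-g^4C_Ad_A\,\ep^2I^2\to-4\alpha^2C_Ad_A .
\end{equation}

\section{The three-loop average of $O_3$}

We now show that on the torus
\begin{equation}\label{O3}
\langle O_3\rangle_{\rm 3\,loops}\to-16\,\alpha^3C_A^2d_A .
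\end{equation}
As in the calculation of the three-loop pressure \cite{AZ}, the reduction to scalar integrals uses only algebra and shifts of momenta.

\subsection{Rules and integrals}

In matrix notation $O_3=4\,{\rm Tr}\,C_{MN}C_{NP}C_{PM}$, with $C_{MN}=iF_{MN}=f_{MN}+\hat w_{MN}$. One leg of momentum $k$ and polarization $e$ gives $f=k\wedge e\equiv ke^T-ek^T$. Two adjacent legs give $\hat w=e\wedge e'$. In Feynman gauge each loop carries a factor $g^2/2$, the propagator is $\delta_{MN}/k^2$, and the colour-ordered vertices are $-V_3$ and $V_4$:
\begin{align*}
V_3&=(e_1\!\cdot\! e_2)\,(k_1-k_2)\!\cdot\! e_3+{\rm cyclic},\\
V_4&=2(e_1\!\cdot\! e_3)(e_2\!\cdot\! e_4)-(e_1\!\cdot\! e_2)(e_3\!\cdot\! e_4)-(e_1\!\cdot\! e_4)(e_2\!\cdot\! e_3).
\end{align*}

The twist is easily included. Resolve every colour factor into cubic vertices. Graphs with a bridge vanish, leaving the tetrahedron and the ring of two bubbles. Their non-zero terms are the proper three-colourings of the edges, six and twelve in number, all with sign $+1$ \cite{Pen}. The ring has two planar embeddings. Each colouring, of either graph, selects exactly one embedding in which the four face momenta lie in four different classes.

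We may therefore sum planar diagrams under this restriction, with the usual weight $N^2(N^2-1)=C_A^2d_A$. With tr denoting the trace over vector indices,
\begin{equation}\label{Tsum}
\langle O_3\rangle=\tfrac12g^6C_A^2d_A\,I^3\,(T_3+T_4+T_5+T_6),
\end{equation}
where $T_3,\dots,T_6$ come from $\tr fff$, $3\,\tr ff\hat w$, $3\,\tr f\hat w\hat w$ and $\tr\hat w\hat w\hat w$.

Call the face momenta $z_0,\dots,z_3$. For $i=1,2,3$, taken cyclically, put
\[
\ell_i=z_i-z_0,\qquad k_i=\ell_i-\ell_{i+1},\qquad a_i=k_i^2,\qquad b_i=\ell_i^2 .
\]
The $a_i$ and $b_i$ are the squared edges of a tetrahedron, with $a_3$ opposite to $b_2$, and cyclically. For a cubic polynomial $q$ define
\[
\Lambda[q]=I^{-3}\int\frac{q}{a_1a_2a_3b_1b_2b_3}.
\]
This functional has the symmetry of the tetrahedron. On monomials it takes four values:
\begin{itemize}
\item $x$ on the cube of an edge;
\item $y$ on the square of an edge times the opposite edge;
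\item $0$ on three edges meeting at a corner, since one integration is then polynomial;
\item $1$ on all the others, which reduce to three tadpoles after dropping odd and polynomial terms.
\end{itemize}

Introduce the bivectors $N_i=\ell_i\wedge\ell_{i+1}$ and $K=k_1\wedge k_2=N_1+N_2+N_3$, with scalar product $(A,B)=\frac12A_{MN}B_{MN}$. Then
\begin{align*}
4(K,K)&=2(a_1a_2+a_2a_3+a_3a_1)-a_1^2-a_2^2-a_3^2,\\
4(K,N_3)&=a_3(a_1+a_2+b_1+b_3-a_3-2b_2)-(a_2-a_1)(b_3-b_1).
\end{align*}
With $\cG=\det(\ell_i\cdot\ell_j)$, the rules above give
\begin{align}
4\Lambda[a_i(K,K)]&=4-x, & 4\Lambda[b_i(K,K)]&=2-y,\nonumber\\
4\Lambda[a_3(K,N_3)]&=6-x-2y, & 4\Lambda[a_{1,2}(K,N_3)]&=y-1,\label{table}\\
4\Lambda[b_2(K,N_3)]&=-4\Lambda[a_3(N_1,N_2)]=4-3y, & 2\Lambda[\cG]&=4-3y.\nonumber
\end{align}

Since $f_i=k_i\wedge e_i$ is transverse, we may drop $e_i\cdot k_i$. Put $\sigma_i=e_i\cdot\ell_i$ and $\tau_i=e_i\cdot k_{i+1}$. In the sum over $e_i$, a factor $\sigma_i$ turns $f_i$ into $N_i$, and a factor $\tau_i$ turns it into $K$. Against $\tr f_1f_2f_3$, a product of three such factors gives $\cG$ if it contains at most one $\tau$, and zero otherwise.

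The remaining sums follow from $\sum_e(u\wedge e)(e\wedge v)=\ep\,uv^T+u\cdot v$. For a bivector $\Psi$ and a vector $v$,
\begin{align}
\textstyle\sum_{e_1,e_2}(e_1\!\cdot\!e_2)\,\tr f_1f_2\Psi&=\ep\,(K,\Psi),\nonumber\\
\textstyle\sum_{e_1}\tr f_1f_2(e_1\wedge v)&=\ep\,(k_1\wedge v,f_2),\nonumber\\
\textstyle\sum_{e_2}\tr f_1f_2(e_2\wedge v)&=-\ep\,(k_2\wedge v,f_1),\label{sums}\\
\textstyle\sum_{e_1,e_2}\tr f_1f_2(e_1\wedge e_2)&=\ep(\ep+1)\,k_1\!\cdot\!k_2 .\nonumber
\end{align}

The cubic vertex on leg $i$, viewed as a matrix between the lines $\ell_i$ and $\ell_{i+1}$, is $-\Gamma_i$, where
\[
\Gamma_i=2\sigma_i+u_ie_i^T+e_iv_i^T,\qquad u_i=\ell_i-2\ell_{i+1},\qquad v_i=\ell_{i+1}-2\ell_i .
\]
The scalar products needed are the following and their cyclic images:
\begin{gather*}
e_1\!\cdot\!u_1=e_1\!\cdot\!v_1=-\sigma_1,\qquad e_1\!\cdot\!u_2=e_1\!\cdot\!v_3=2\tau_1-\sigma_1,\qquad e_1\!\cdot\!u_3=e_1\!\cdot\!v_2=-\sigma_1-\tau_1,\\
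u_1\!\cdot\!v_2=2b_2-\tfrac12(b_1+b_3+a_3)+a_1+a_2,\qquad v_1\!\cdot\!u_2=b_1+b_3-b_2+a_1+a_2-2a_3 .
\end{gather*}

\subsection{The diagrams}

{\it Three legs, vertex corrections.} Over the denominator $b_1b_2b_3$, the gluon triangle is $-\tr\Gamma_1\Gamma_2\Gamma_3$ and the ghost triangles add $2\sigma_1\sigma_2\sigma_3$. The part of $\tr\Gamma_1\Gamma_2\Gamma_3$ without factors $e_i\cdot e_j$ is
\[
8(D-3)\sigma_1\sigma_2\sigma_3+2\prod_i(2\tau_i-\sigma_i)+\big[2\sigma_3(2\sigma_1\sigma_2-\sigma_1\tau_2-\tau_1\sigma_2-4\tau_1\tau_2)+{\rm cyclic}\big].
\]
It contracts to $(8D-14)\cG$. Including the sign and the ghosts, we get $-8\ep\cG$. The coefficient of $e_1\cdot e_2$ in the gluon triangle is
\[
-\sigma_3(b_1+b_3+5a_1+5a_2-7a_3)-\tau_3(4b_2+4a_3-2a_1-2a_2).
\]
The diagrams with a quartic vertex are $-b_2[2e_1^T\Gamma_3e_2-e_2^T\Gamma_3e_1-(e_1\cdot e_2)\tr\Gamma_3]$ plus cyclic images. They add $2\ep b_2\sigma_3+(b_1+b_3)(\sigma_3+4\tau_3)$ to this coefficient. Hence
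\begin{align}
T_3^{\rm v}&=3\ep\Lambda\big[(7a_3-5a_1-5a_2+2\ep b_2)(K,N_3)\nonumber\\
&\qquad\quad+(4b_1+4b_3-4b_2-4a_3+2a_1+2a_2)(K,K)\big]-8\ep\Lambda[\cG]\nonumber\\
&=\ep\big[29-\tfrac{21}4x-9y+\ep(6-\tfrac92y)\big].\label{T3v}
\end{align}

{\it Three legs, self-energy corrections.} For a bubble with momenta $q_1+q_2=-p$, put $r=q_1-q_2$ and
\[
B(p)=\int_{q_1}\frac1{q_1^2q_2^2},\qquad \Sigma(p)=\int_{q_1}\frac{rr^T}{q_1^2q_2^2}-2I .
\]
The matrix $\Sigma$ is transverse, and $\tr\Sigma=-2\ep I-p^2B$. Let $t$ be the transverse projector. The one-loop correction to the propagator is $\Pi/p^4$, with the usual $\Pi=\ep\Sigma+4p^2B\,t$.

Joining the other two legs of $\tr fff$ to $V_3$ gives the transverse part of $\frac12(\ep-2)p^2rr^T+p^2r^2-(p\cdot r)^2$. Its integral is $p^2\Pi'$, with
\begin{equation}\label{Piprime}
\Pi'=\tfrac12(\ep-2)\Sigma+(\ep I-p^2B)\,t .
\end{equation}
Note that $\int_pB=I^2$ and $\int_pp^2B^2=yI^3$, and define $SI^3=\int_p\tr\Sigma^2/p^2$. Taking $p^2=a_3$, the two bubbles have $r\cdot r'=\pm(a_1+a_2+b_1+b_3-a_3-2b_2)$, and $\Lambda[b_2(r\cdot r')^2]=4x+5y-12$. The tadpoles add $4\ep-4$, so that
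\begin{equation}\label{S}
S=4x+5y-16+4\ep .
\end{equation}
It follows that
\begin{align}
T_3^{\rm s}&=-\frac3{I^3}\int_p\frac{\tr\Pi'\Pi}{p^2}=-3\ep\big[\tfrac12(\ep-2)S-2\ep^2+\ep+12-5y\big]\nonumber\\
&=\ep\big[-84+12x+30y+\ep(33-6x-\tfrac{15}2y)\big].\label{T3s}
\end{align}

{\it Four legs.} Disconnected contractions vanish, by the antisymmetry of $\hat w$ or because a tadpole is odd. Three tree diagrams contribute to $\tr f_1f_2\hat w$.

The exchange in the channel $a_3$ replaces $\hat w$ by $\Gamma_3-\Gamma_3^T=3f_3$. Since $V_3$ contracts with $\tr fff$ to $6\ep(K,K)$, it gives $18\ep\Lambda[b_2(K,K)]=\frac92\ep(2-y)$.

The contact diagram replaces $\hat w$ by $3e_1\wedge e_2$. It gives $3\ep(\ep+1)\Lambda[a_3b_2\,k_1\cdot k_2]=\frac32\ep(\ep+1)(y-2)$.

The exchange in the channel $b_2$ replaces $\hat w$ by $(\Gamma_1\Gamma_2)^T-\Gamma_1\Gamma_2$, which equals
\begin{multline*}
e_2\wedge[6\sigma_1k_2+(2\tau_1-\sigma_1)u_1]+e_1\wedge[6\sigma_2k_1-(2\tau_2-\sigma_2)v_2]\\
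-(e_1\!\cdot\!e_2)\,u_1\wedge v_2-(v_1\!\cdot\!u_2)\,e_1\wedge e_2 .
\end{multline*}
We have $k_2\wedge u_1=-K-N_2$, $k_1\wedge v_2=-K-N_1$ and $u_1\wedge v_2=N_3-2K$. By eq.~(\ref{sums}) this diagram is
\[
\ep\Lambda\big[a_3\{7(K,K)-2(K,N_3)-2(N_1,N_2)-(\ep+1)(v_1\!\cdot\!u_2)(k_1\!\cdot\!k_2)\}\big].
\]
Using $2\Lambda[a_3(v_1\cdot u_2)(k_1\cdot k_2)]=4-y-2x$, it equals $\ep[4-\frac14x-\frac12\ep(4-y-2x)]$. Three times the sum of the three diagrams is
\begin{equation}\label{T4}
T_4=\ep\big[30-\tfrac34x-9y+\ep(3x+6y-15)\big].
\end{equation}

{\it Five and six legs.} In $\tr f_1\hat w\hat w$, only the tadpole joining the two factors $\hat w$ survives. It leaves $\frac12\ep I\,\tr f_1\hat w$, and $\frac12\tr f_1\hat w$ contracts with $V_3$ to $3(D-1)a_1$. In $\tr\hat w\hat w\hat w$, only one planar pairing survives. Thus
\begin{equation}\label{T56}
T_5=-9\ep(\ep+1),\qquad T_6=\ep(\ep+1)(\ep+2).
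\end{equation}

Adding eqs.~(\ref{T3v}) and (\ref{T3s})--(\ref{T56}), and then using eq.~(\ref{S}),
\begin{align}
T_3+\dots+T_6&=\ep\big[(2-\ep)(3x+6y)-32+18\ep+\ep^2\big]\nonumber\\
&=\ep\big[\tfrac34(2-\ep)(S+3y)+4\ep^2-8\big].\label{total}
\end{align}

\subsection{The limit $\ep\to0$}

Because of the overall factor $\ep$, only the poles of $yI^3$ and $SI^3$ matter. At fixed $p$ both $B$ and $\Sigma$ are finite, so the poles come from large $p$.

Let $J_0=\int_{|p|>\mu}d^Dp/[(2\pi)^Dp^2]$, continued in $\ep$. The difference $I-J_0$ is finite. At large $p$ either line of the bubble may be soft, or both may be hard. This gives
\[
p^2B=2I-2cJ_0\,(p/\mu)^\ep+O(p^{-2}),\qquad c=\frac{\Gamma(1-\ep/2)\Gamma(1+\ep/2)^3}{\Gamma(1+\ep)}=1+O(\ep^3),
\]
with a remainder regular at $\ep=0$. Therefore
\[
yI^3=4I^2J_0-4IJ_0^2+\tfrac43J_0^3+O(1)=\tfrac43I^3+O(1).
\]
The same regions give only multiples of $t$ in $\Sigma$, up to $O(p^{-2})$. The traceless part of $\Sigma$ thus contributes a finite amount to $SI^3$, and
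\[
SI^3=\int_p\frac{(\tr\Sigma)^2}{(\ep+1)\,p^2}+O(1)=\Big(4\ep+\frac y{\ep+1}\Big)I^3+O(1).
\]
Substituting in eq.~(\ref{total}),
\begin{equation}\label{final3}
I^3(T_3+\dots+T_6)=\frac{\ep+4}{\ep+1}\,(\ep I)^3+O(\ep)\to-\frac4{(2\pi)^3}.
\end{equation}
With eq.~(\ref{Tsum}) this is eq.~(\ref{O3}).

Separate diagrams have poles in $\ep$ of second order. Both the double and the simple poles have cancelled, as the argument of the next section independently requires.

\section{$D=2+\ep$: evanescent operators and their anomaly}

\subsection{One-loop poles}

In the background Feynman gauge the fluctuation $a_M$ has kinetic operator $-D^2\delta_{MN}-2\hat F_{MN}$, where $\hat F=F\times$. By the heat kernel expansion, the one-loop pole of an operator $\cO$ is $g^2I\,\Delta\cO$. Here $\Delta\cO$ is half the second variation of $\cO$, with the two fluctuations contracted by
\[
\delta_{MN}\,U(z,z')-\tfrac12(z-z')^2\hat F_{MN}+\dots,
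\]
and $U$ is the parallel transporter. At coincident points $a_M\times a_N$ contracts to zero, while $D_Ma_N\,D_Pa_Q$ contracts to $\frac12\delta_{NQ}\hat F_{MP}+\delta_{MP}\hat F_{NQ}$.

Write $F_{MN}=F_r(\rho_r)_{MN}$, where the $\rho_r$ are the wedge products of pairs of basis vectors. They satisfy $[\rho_r,\rho_s]=c_{rst}\rho_t$, with $c_{rst}c_{rsu}=2\ep\,\delta_{tu}$. The contraction of two field strengths becomes
\begin{equation}\label{contr}
\delta F^a_r\;\delta F^b_s\ \longrightarrow\ \tfrac32\,c_{rst}f^{abc}F^c_t .
\end{equation}
In particular, $\Delta$ annihilates all polynomials in $E$.

With $Q_{MN}=F_{MA}\times F_{AN}$, consider
\begin{gather*}
O_3=-c_{rst}F_r\cdot(F_s\times F_t),\qquad U_1\equiv Q_{MN}\cdot Q_{MN}=\tfrac12(c_{rst}F_s\times F_t)^2,\\
U_2\equiv(F_{MN}\times F_{PQ})^2=4(F_r\times F_s)^2 .
\end{gather*}
Apply eq.~(\ref{contr}), using $f^{ade}f^{beh}f^{chd}=\frac12C_Af^{abc}$ and its analogue for $c_{rst}$. The result is
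\begin{equation}\label{Delta}
\Delta O_3=-\tfrac92\ep\,C_AO_2,\qquad \Delta U_1=-\tfrac92\ep\,C_AO_3,\qquad \Delta U_2=-18\,C_AO_3 .
\end{equation}
In $\Delta U_2$, contractions within one vector product contribute $12$ to the coefficient, and those between the two products contribute $6$.

The first relation has an independent check. As $\ep\to0$ the in-plane part of eq.~(\ref{Piprime}) tends to $3\ep I$, which gives the same coefficient.

\subsection{The anomaly}

Call an operator a {\it singlet} if all its transverse indices are contracted in pairs. Only singlets occur in the expansion of $W$. In a planar state, transverse indices can be carried only by $\delta_{ij}$. A finite tensor therefore vanishes at $\ep=0$ once its transverse indices, if it has any, are contracted.

There is no gauge-invariant operator of dimension one, two or three. The only possible counterterm for $F_{MN}\cdot F_{PQ}$ is thus a two-loop constant times $\delta_{MP}\delta_{NQ}-\delta_{MQ}\delta_{NP}$. It is absent, because eq.~(\ref{O2}) is finite. At $\ep=0$, the only surviving singlet of dimension four is $E^2=\frac12O_2$.

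The equation of motion $D_\mu F_{\mu\nu}=-D_iF_{i\nu}$ trades $D_\mu E$ for an expression with a transverse pair. Singlets of dimension five need no counterterm, so they vanish at $\ep=0$, together with their derivatives.

For an operator $\cO$ of dimension six, define $\omega(\cO)$ as follows. The average of $\cO$ over $O(D)$ equals $\omega(\cO)\,O_3$, modulo total derivatives and the equations of motion. The Bianchi identity gives
\begin{equation}\label{box}
D^2F_{MN}=-2Q_{MN},\qquad (D_AF_{MN})^2\simeq-2O_3 .
\end{equation}
We claim that every singlet of dimension six has a renormalized version
\begin{equation}\label{lemma}
[\cO]=\cO+g^2\mu^\ep\,(\hbox{singlets of dimension four})-\kappa\,\mu^{3\ep}\,\omega(\cO),
\end{equation}
which vanishes at $\ep=0$ in all planar states. The constant $\kappa$ is the same for all operators, and $\omega(\cO)$ is finite.

To see this, note that up to total derivatives there are only two tensors, $F\cdot(F\times F)$ and $D_AF_{MN}\cdot D_BF_{PQ}$. Each needs a one-loop counterterm of dimension four and a three-loop constant. The constant has at most a simple pole, since $\mu\partial_\mu[\cO]$ is finite and the operators of dimension four are finite.

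For the first tensor the constant must be proportional to $c_{rst}$. For the second, the Bianchi identity allows two invariant tensors. Contraction with $\delta_{AM}$ kills the bare operator, so the residue must be traceless. After a finite adjustment, the constant is a multiple of the traceless projector, whose rank is $D(D^2-4)/3$. In both cases the constant is a finite multiple of $\omega$, which has a simple pole on these tensors.

The scalars $O_3$ and $(D_AF_{MN})^2-2(D_MF_{MN})^2$ vanish identically when all indices lie in the plane. The corresponding traces of the renormalized tensors hence vanish at $\ep=0$. The two bare scalars are proportional by eq.~(\ref{box}), and $O_2$ varies among planar states. The two finite multiples must therefore coincide, and we call their value $-\kappa$.

Finally, every singlet of dimension six can be written with a transverse pair by the equations of motion. This makes $\omega(\cO)$ finite and $[\cO]$ zero at $\ep=0$, which establishes the claim.

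For $\cO=O_3$, eqs.~(\ref{I}) and (\ref{Delta}) fix the one-loop term in eq.~(\ref{lemma}). Eqs.~(\ref{O2}) and (\ref{O3}) then fix the constant, since $-16=9\cdot(-4)+20$. In all planar states,
\begin{equation}\label{anomaly}
\boxed{\ \lim_{D\to2}O_3=9\,\alpha C_A\,O_2+\kappa,\qquad \kappa=20\,\alpha^3C_A^2d_A\ }
\end{equation}

In the vacuum of infinite space the bare operators average to zero. There we have instead
\begin{equation}\label{vac}
\langle\hbox{dimension four}\rangle=0,\qquad \langle[\cO]\rangle=-\kappa\,\mu^{3\ep}\,\omega(\cO).
\end{equation}
Operators of odd dimension have no constant counterterm and so have no vacuum value.

\section{Wilson loop calculations}

We write $W\sim\sum\tilde C_\cO[\cO]$, with finite coefficients. We rescale the contour by a factor $\lambda$, and denote by $\cW_d$ the classical term of dimension $d$ in the expansion.

\subsection{Orders $g^4$ and $g^6$}

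The non-abelian Stokes formula gives
\begin{equation}\label{cl}
\cW_4=-\frac{C_R}{2d_A}\,\cA^2E^2,\qquad \cW_6\simeq\frac{C_R}{8d_A}\,M\,(D_\mu E)^2 .
\end{equation}
In $\cW_6$ we have dropped total derivatives and averaged over rotations of the plane. There is no commutator term at this order, because $E\times E=0$.

Consider planar states at $\ep=0$. Through order $\lambda^6$ only $1$ and $E^2$ survive, so that
\[
w(\xi)=\tilde C_1+\tilde C_{E^2}\,E^2 .
\]
Comparing the terms of order $\lambda^4$ shows that $E^2=-g^4\xi^2+{\rm const}$. Eq.~(\ref{O2}) gives the value at $\xi=0$, and hence
\[
E^2=-g^4\Big(\xi^2+\frac3{4\pi^2}\Big).
\]
The coefficient $\tilde C_1$ is therefore the value of $w$ at $\xi^2=-3/4\pi^2$. Since $w$ is linear in $\xi^2$ to this order,
\begin{equation}\label{C1}
\tilde C_1=\Big(1+\frac3{\pi^2}\Big)\,w(0)-\frac3{\pi^2}\,w(\tfrac12).
\end{equation}

By eq.~(\ref{vac}), the loop in infinite space is $\tilde C_1-\kappa\,\omega(\cW_6)$ through $O(g^6)$. To evaluate $\omega$, we average $(D_uF_{uN})^2/(D-1)$ over unit vectors $u$. The Bianchi identity gives $D_AF_{BN}\cdot D_BF_{AN}=\frac12(D_AF_{MN})^2$. With eq.~(\ref{box}) we find
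\[
\omega\big((D_\mu E)^2\big)=-\frac6{(D-1)D(D+2)}\to-\frac34 .
\]
Thus $-\kappa\,\omega(\cW_6)=\frac{15}8\alpha^3C_RC_A^2M$. Together with eqs.~(\ref{w0}) and (\ref{C1}), this is Result~1.

The $O(g^4)$ non-abelian term is $-g^4C_RC_A\cA^2(1+\pi^2/3)/16\pi^2$. Under $\cA\to i\cA$ it becomes eq.~(12) of ref.~\cite{BBN2}, where $\cA=4LT$. That value was obtained by direct integration along the contour, so the agreement checks the method.

\subsection{Order $g^8$}

By eq.~(\ref{vac}),
\begin{equation}\label{W4}
W_4=\tilde C_1^{(4)}+\big\langle\tilde C_6^{(1)}[\cO_6]\big\rangle+\big\langle[\cW_8]\big\rangle .
\end{equation}
The superscripts count powers of $g^2$, and a sum over operators $\cO_6$ of dimension six is understood. We apply $\lambda\partial_\lambda-8$ to this equation. The left-hand side scales as $\lambda^{8-4\ep}$ and gives $-4\ep W_4$. The last term is exactly proportional to $\lambda^8$ and gives zero.

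The first term on the right also gives zero at $\ep=0$. Indeed, in a planar state the part of order $\lambda^8$ is $\tilde C_1^{(4)}+\tilde C^{(2)}_{E^2}E^2+[\cW_8]$. By eq.~(\ref{w}) it contains no $\ln\lambda$. This holds for different values of $E^2$, so neither coefficient contains a logarithm.

For the second term we use
\[
\tilde C_6^{(1)}\cO_6=C_6^{(1)}\cO_6-\frac{g^2\mu^\ep}{2\pi\ep}\,\Delta\cW_8 .
\]
The left-hand side is finite, and the bare coefficient scales as $\lambda^{8-\ep}$. Hence $\lambda\partial_\lambda-8$ turns this expression into $-(g^2/2\pi)\Delta\cW_8$ at $\ep=0$. Collecting the three terms, we obtain for any simple contour
\begin{equation}\label{res}
\lim_{\ep\to0}\ep\,W_4=-\frac{\alpha\kappa}2\;\omega(\Delta\cW_8).
\end{equation}
The four-loop pole has been reduced to $\kappa$ and a one-loop contraction.

For a rectangle, choose the gauge with $A_2=0$ and $A_1=0$ along one side. The loop is then the ordered exponential of $i\int_0^Tdt\,\phi(t)$, where
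\[
\phi(t)=\int_0^Lds\;e^{sD_2}e^{tD_1}E .
\]
The cubic term contains $\phi(t_1)\cdot(\phi(t_2)\times\phi(t_3))$. It is antisymmetric in the three times and so starts at dimension nine. The quartic term of dimension eight is a polynomial in $E$, which $\Delta$ annihilates.

There remains $-(C_R/2d_A)(\int dt\,\phi)^2$. After integration by parts, its part of dimension eight is $-(C_R/2d_A)L^2T^2$ times
\[
\frac{T^4(D_1^2E)^2+L^4(D_2^2E)^2}{360}+\frac{L^2T^2}{144}\big[4\,D_1^2E\cdot D_2^2E-3\,(D_1D_2E)^2\big].
\]
Put $G=(D_1^2E)^2$ and $H=E\cdot(D_1E\times D_2E)$. Averaging over rotations of the plane gives $G\simeq D_1^2E\cdot D_2^2E+2(D_1D_2E)^2$. Integration by parts gives $H\simeq D_1^2E\cdot D_2^2E-(D_1D_2E)^2$. Therefore
\begin{equation}\label{W8}
\cW_8\simeq-\frac{C_R}{2d_A}L^2T^2\Big[\frac{L^4+T^4}{360}\,G+\frac{L^2T^2}{432}\,(G+11H)\Big].
\end{equation}

Since $\omega$ is invariant and $\Delta$ is covariant, we may replace $G$ and $H$ by their $O(D)$ averages. The reduction is of the kind familiar from QCD sum rules \cite{NR}. Modulo total derivatives and the equations of motion,
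\begin{gather*}
H_1\equiv F_{AB}\cdot(D_AF_{MN}\times D_BF_{MN})=-\tfrac12U_2,\qquad F_{AB}\cdot(D_NF_{AM}\times D_NF_{MB})=U_1,\\
(D_AD_BF_{CN})^2=4U_1-2H_1,\qquad D_AD_BF_{CN}\cdot(F_{AC}\times F_{BN})=-\tfrac12H_1 .
\end{gather*}
The second relation follows from the fact that $\partial^2O_3$ is a total derivative. The others follow by integrating by parts and commuting derivatives. One also needs the Bianchi identity and $(F_{AB}\times F_{CN})\cdot(F_{AC}\times F_{BN})=0$, which holds by antisymmetry.

With $S_{AB}=\frac12\{D_A,D_B\}$, these relations give
\[
(S_{AB}F_{CN})^2=4U_1+\tfrac34U_2,\qquad S_{AB}F_{CN}\cdot S_{AC}F_{BN}=2U_1+\tfrac14U_2 .
\]
The part of $D_AD_BF_{CN}$ symmetric in $ABC$ thus has square $\frac13(8U_1+\frac54U_2)$. Its trace is $-Q_{CN}$. In the average of $(D_u^2F_{uN})^2$ over unit vectors, the square enters six times and the squared trace nine times. Hence
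\begin{equation}\label{Gav}
G\simeq\frac{5\,(10U_1+U_2)}{2(D-1)D(D+2)(D+4)}.
\end{equation}

For $H$, we average $F_{uv}\cdot(D_uF_{uv}\times D_vF_{uv})$ over Gaussian vectors $u,v$. We then divide by $\langle|u\wedge v|^4\rangle=(D-1)D(D+1)(D+2)$. Five of the nine pairings vanish by the equations of motion. By the Bianchi identity the other four equal $H_1$, $\frac12H_1$, $\frac12H_1$ and $\frac12H_1+U_1$. Thus
\begin{equation}\label{Hav}
H\simeq\frac{U_1-\frac54U_2}{(D-1)D(D+1)(D+2)}.
\end{equation}

Both averages can be checked on the four-dimensional instanton. There $F^a_{MN}=\varphi\,\eta^a_{MN}$, with $\varphi=-4/(1+z^2)^2$, and $U_2=2U_1=96\varphi^4$. Direct integration gives $\int G=\frac52\int\varphi^4$ and $\int H=-\frac15\int\varphi^4$, in agreement with eqs.~(\ref{Gav}) and (\ref{Hav}).

The coefficients in these averages are regular at $D=2$. By eq.~(\ref{Delta}) only $U_2$ contributes there. Its coefficient is $5/96$ in $G$ and $-5/96$ in $H$, so
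\[
\omega(\Delta\cW_8)=\frac{C_RC_A}{2304\,d_A}\;L^2T^2\,(3L^4+3T^4-25L^2T^2).
\]
Inserting this and eq.~(\ref{anomaly}) in eq.~(\ref{res}) gives Result~2.

The lower orders are finite, so $\ln W$ has the same pole. The residue is linear in $C_R$. By the argument of Sect.~2 the quartic Casimir term is then finite, and eq.~(\ref{R2}) holds for every gauge group.

\subsection{Higher orders}

The same framework bounds the singularities at all orders. For renormalized singlets, $\mu\partial_\mu[\cO]$ is a combination of operators of lower dimension with finite coefficients. The vacuum value of an operator of dimension $2n$ is proportional to $\mu^{n\ep}$. It can therefore be more singular than those of lower dimension by at most one power of $1/\ep$.

By eq.~(\ref{vac}) there are no poles up to dimension six. Hence, for $n\geq3$, the pole of $W_n$ has order at most $n-3$. Eq.~(\ref{R2}) saturates this bound at $n=4$. We have not shown that it is saturated for larger $n$.

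\section{Conclusions}

The discontinuity described in ref.~\cite{BN} is the first of a sequence of three effects.

At $O(g^4)$, the vacuum of the $D$-dimensional theory acts like a two-dimensional state with $\xi^2=-3/4\pi^2$. This value is to be compared with $\xi^2=\frac14$ for the CPV prescription and $\xi^2=0$ for the ML one. The area law survives because $E^2$ is the only operator involved.

At $O(g^6)$ the anomaly (\ref{anomaly}) enters. It gives a non-zero vacuum value to the renormalized operator $(D_\mu E)^2$, which vanishes in every planar state. The loop then depends on its second moment, and invariance under area-preserving diffeomorphisms is lost.

At $O(g^8)$, operators of dimension eight mix into the anomalous ones with a coefficient that does not vanish at $D=2$. This produces a pole for all rectangles except those of one aspect ratio. The pole is infrared in origin, as it is absent on the twisted torus. It is also gauge independent, so it cannot be attributed to a light-cone prescription.

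The limit $D\to2$ thus exists order by order if it is taken before the volume becomes infinite, and on the twisted torus it gives the ML series. In infinite volume it does not exist beyond $O(g^6)$.

\end{document}
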